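\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{{\rm ex}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On $C_{2\ell}$-Free Subgraphs of $C_{2k}$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $2\le \ell<k$, let $c(\ell,k)$ be the largest number $c$ such that every $C_{2k}$-free graph $G$ has a $C_{2\ell}$-free subgraph with at least $c|E(G)|$ edges. Verstra\"ete conjectured that $c(\ell,k)$ is always positive, and Conlon, Mulrenin, and Pohoata showed that $c(4,5)=0$. This note decides the conjecture for every pair:
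\[
c(\ell,k)>0\quad\text{if and only if}\quad \ell-1\text{ divides }k-1.
\]
Sufficiency comes from gluing copies of $C_{2\ell}$ along edges. For necessity, we construct graphs in which all short cycles have length $2$ modulo $2\ell-2$, while no $C_{2\ell}$-free subgraph has more than an $\varepsilon$-fraction of the edges.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple, $C_m$ is the cycle of length $m$, and $e(G)$ is the number of edges of $G$. Given graphs $G$ and $H$, we write $\ex(G,H)$ for the largest number of edges in a subgraph of $G$ that has no copy of $H$. For $2\le\ell<k$, put
\[
c(\ell,k)=\inf_G\frac{\ex(G,C_{2\ell})}{e(G)},
\]
where $G$ ranges over all $C_{2k}$-free graphs with at least one edge. Thus $c(\ell,k)>0$ exactly when $\ex(G,C_{2k})=O(\ex(G,C_{2\ell}))$ holds uniformly over all host graphs $G$.

Gy\H{o}ri~\cite{gyori} showed that a bipartite $C_6$-free graph can be made $C_4$-free by deleting at most half of its edges. K\"uhn and Osthus~\cite{KO} proved that $c(2,k)>0$ for all $k\ge3$; see also Gr\'osz, Methuku, and Tompkins~\cite{GMT}. Verstra\"ete~\cite{verstraete} conjectured that $c(\ell,k)>0$ for all $\ell<k$. Conlon, Mulrenin, and Pohoata~\cite{CMP} disproved this by giving two counterexamples for $(\ell,k)=(4,5)$. One of them lies in the hypercube, where $C_8$ has zero Tur\'an density by a result of Chung~\cite{chung} and $C_{10}$ has positive Tur\'an density by a result of Grebennikov and Marciano~\cite{GM}. We know of no other pair for which the conjecture had been disproved. In particular, it was open for the smallest remaining pair, $(3,4)$.

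A related argument is Peji\'c's proof~\cite{pejic} that the Tur\'an density of $C_{10}$ in the hypercube is at most that of $C_6$. It combines an average over subcubes with the observation that two hexagons glued along an edge contain a $C_{10}$. In general, gluing cycles of lengths $a$ and $b$ along an edge gives a cycle of length $a+b-2$. Starting from $C_{2\ell}$, one therefore obtains exactly the lengths that are $2$ modulo $2\ell-2$. We show that this gluing accounts for \emph{all} cases in which Verstra\"ete's conjecture holds.

The first theorem below is the easy direction, and we do not claim it as new: gluing was already used for this purpose by K\"uhn and Osthus~\cite{KO}. The second theorem is our main result. Its proof uses gluing as a tool of construction. We glue many copies of a graph along edges, which preserves the congruence, and we average over these copies. The graph is built in rounds. In the lower bound construction of~\cite{pejic}, a round contributes edges only at vertices that no earlier round has selected. We force every $C_{2\ell}$-free subgraph of our graph to behave in essentially this way.

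\begin{theorem}\label{positive}
If $2\le\ell<k$ and $\ell-1$ divides $k-1$, then
\[
c(\ell,k)\ge\frac{1}{8(k-\ell+1)^2}.
\]
\end{theorem}

\begin{theorem}\label{negative}
For all integers $\ell\ge3$ and $N\ge1$ and every $\varepsilon>0$, there is a bipartite graph $G$ with at least one edge such that every cycle of length at most $N$ in $G$ has length congruent to $2$ modulo $2\ell-2$, and
\[
\ex(G,C_{2\ell})\le\varepsilon\, e(G).
\]
\end{theorem}

If $\ell-1$ does not divide $k-1$, then $\ell\ge3$ and $2k\not\equiv2\pmod{2\ell-2}$. The graphs of Theorem~\ref{negative} with $N=2k$ are then $C_{2k}$-free. Hence $c(\ell,k)>0$ if and only if $\ell-1$ divides $k-1$.

\section{Proof of Theorem~\ref{positive}}

Write $k-1=t(\ell-1)$ and let $G$ be $C_{2k}$-free. We find an edge all of whose $2\ell$-cycles can be destroyed by deleting a few other vertices, and then select vertices at random.

\begin{claim}\label{claim: blocker}
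Every subgraph $G'$ of $G$ with at least one edge has an edge $e$ and a set $S$ of at most $2(k-\ell)$ vertices, disjoint from $e$, such that every copy of $C_{2\ell}$ in $G'$ through $e$ meets $S$.
\end{claim}

\begin{proof}
Assume that $G'$ has no such edge and set. Taking $S=\varnothing$ shows that $G'$ contains $C_{2\ell}$. Let $C$ be a cycle of length $2+2i(\ell-1)$ in $G'$, where $1\le i<t$, and let $e$ be an edge of $C$. The set $V(C)\setminus e$ has size at most $2(t-1)(\ell-1)=2(k-\ell)$, so some copy $C'$ of $C_{2\ell}$ through $e$ avoids it. Then $(C\cup C')-e$ is a cycle of length $2+2(i+1)(\ell-1)$. By induction, $G'$ contains $C_{2k}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
List the edges of $G$ as $e_1,e_2,\ldots$, where $e_i$ and a set $S_i$ are obtained by applying Claim~\ref{claim: blocker} to $G-\{e_1,\ldots,e_{i-1}\}$. Select the vertices independently with probability $p=1/(k-\ell+1)$. Keep $e_i$ if both of its ends are selected and no vertex of $S_i$ is selected. If a copy of $C_{2\ell}$ were kept and $e_i$ were its first edge, then it would contain a selected vertex of $S_i$. So the kept edges form a $C_{2\ell}$-free graph. Each edge is kept with probability at least $p^2(1-p)^{2(k-\ell)}\ge p^2/8$, and the theorem follows by taking expectations.
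\end{proof}

\section{Proof of Theorem~\ref{negative}}

Fix $\ell\ge3$, put $s=\ell-1$, and assume without loss of generality that $N\ge2\ell$. Every host graph $H$ below is bipartite, has no isolated vertices, and comes with two sides $W(H)$ and $Z(H)$. Embeddings respect the sides, and subgraphs are identified with their edge sets. For $U\subseteq W(H)$, let $H+U$ be obtained by adding to $Z(H)$ a new vertex, the \emph{apex}, with neighbourhood $U$. We use the same notation for subgraphs of $H$.

Call $H$ \emph{admissible} if each of its cycles of length at most $N$ has length $2$ modulo $2s$. In an admissible graph,
\begin{equation}\label{eq: detour}
\text{a path of length less than $N$ between adjacent vertices has length $1$ modulo $2s$.}
\end{equation}

We work with weights and remove them at the end. Given edge weights $\mu$, a subgraph $F$, and a set $T\subseteq W(H)$, let $\mu(F,T)$ be the total weight of the edges of $F$ with an end in $T$. A \emph{$(j,\eta)$-system} is an admissible graph $H$ with a probability measure $\rho$ on $W(H)$ and positive rational edge weights $\mu$ of total $j$ such that
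\begin{equation}\label{eq: system}
\mu(F,T)\le\rho(T)+\eta
\end{equation}
for every $C_{2\ell}$-free $F\subseteq H$ and every $T\subseteq W(H)$. One should think of $H$ as consisting of $j$ rounds of weight one each. Then~\eqref{eq: system} says that a $C_{2\ell}$-free subgraph collects about one round's worth of weight at each vertex, at most.

\begin{proposition}\label{proposition: system}
For every integer $j\ge1$ and every $\eta>0$, there is a $(j,\eta)$-system.
\end{proposition}

We repeatedly average over copies. Suppose that $G$ is the union of the images of a finite family of embeddings $\varphi_g\colon H\to G$, $g\in\Gamma$. We call these images the \emph{copies} and count them by their indices. For $F\subseteq G$ and $T\subseteq W(G)$, write $F_g$ and $T_g$ for the preimages under $\varphi_g$. Transfer $\mu$ and $\rho$ to each copy and average over $\Gamma$. The resulting \emph{averaged weights} on $G$, again denoted by $\mu$ and $\rho$, satisfy
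\begin{equation}\label{eq: average}
\mu(F,T)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\mu(F_g,T_g)
\qquad\text{and}\qquad
\rho(T)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\rho(T_g).
\end{equation}
Consequently, if $H$ is a $(j,\eta)$-system and $G$ is admissible, then $G$ is a $(j,\eta)$-system.

Proposition~\ref{proposition: system} needs two lemmas. The first glues copies of a graph along edges, with prescribed multiplicities. We prove it in the appendix by adapting Otto's construction of highly acyclic groups~\cite{otto}.

\begin{lemma}\label{lemma: gluing}
Let $P$ be admissible and let $m_e$ be a positive integer for each $e\in E(P)$. There is an admissible graph $G$ that is the union of finitely many copies $\varphi_g(P)$, $g\in\Gamma$, and has the following properties.
\begin{enumerate}[(i)]
\item For every edge $f$ of $G$ there is an edge $e$ of $P$ such that $f$ lies in exactly $m_e$ copies and is the image of $e$ in each of them.
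\item For each $g\in\Gamma$, let $U_g\subseteq W(P)$ be a nonempty set for which $P+U_g$ is admissible. If we add to $G$, for each $g$, a new vertex with neighbourhood $\varphi_g(U_g)$, then the resulting graph is admissible.
\end{enumerate}
\end{lemma}

The second lemma adds one round to a subgraph that has been fixed in advance. For a $C_{2\ell}$-free subgraph $F$ of a graph $Q$ and sets $T,U\subseteq W(Q)$ with $U\ne\varnothing$, put
\[
\beta(F,T,U)=\max\bigl\{|U'|/|U| : U'\subseteq U\cap T\text{ and }F+U'\text{ is }C_{2\ell}\text{-free}\bigr\}.
\]

\begin{lemma}\label{lemma: round}
If a $(j,\eta)$-system exists and $0<\delta<1$, then there are a $(j,\eta)$-system $Q$ and a random nonempty set $U\subseteq W(Q)$ such that $Q+U$ is always admissible and
\[
\mu(F,T)+\mathbb E\,\beta(F,T,U)\le\rho(T)+\eta+4\delta
\]
for every fixed $C_{2\ell}$-free $F\subseteq Q$ and every fixed $T\subseteq W(Q)$.
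\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: round}]
Let $H$ be a $(j,\eta)$-system. Put $\gamma=\delta/(2j)$ and $K=\lceil e(H)/\delta\rceil$, and choose $D\ge2$ so large that
\begin{equation}\label{eq: binomial}
\Pr\bigl(\operatorname{Bin}(D,\gamma^s)<K\bigr)\le\delta.
\end{equation}

For $x\in W(H)$, define a graph $\Psi_x$ as follows. It has a \emph{root} $u$ and, for each edge $e=xz$ of $H$, a \emph{pole} $y_e$ joined to $u$ by $D$ paths of length $s$, called \emph{legs}. The poles are distinct and all legs are internally disjoint. The edges of a leg from $u$ to $y_e$ have \emph{type} $e$, and its vertices have types $x,z,x,z,\ldots$ in order. A \emph{labelling} $\lambda$ of $\Psi_x$ assigns an element $\lambda(b,f)\in\mathbb Z_m$ to every pair consisting of a vertex $b$ and an edge $f$ at $b$. It is \emph{proper} if the labels at each vertex are distinct. We choose $m$ so large that, for every $x$, a uniformly random labelling is proper with probability at least $1/2$.

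Let $\Lambda$ be the free product of cyclic groups $\gen{a_v}$ of order $m$, one for each $v\in V(H)$. In the manner of M.~Hall~\cite{hall}, we turn each properly labelled $\Psi_x$ into a finite set $\Omega_{x,\lambda}$ on which $\Lambda$ acts from the right. Begin with one point for each edge of $\Psi_x$. For each vertex $b$ of $\Psi_x$, of type $v$ say, create an $m$-cycle $O_b$ of the permutation $a_v$, with positions indexed by $\mathbb Z_m$. Put each edge $f$ at $b$ in position $\lambda(b,f)$ and fill the other positions with new points. This is consistent, since the two ends of an edge have different types. Next, perform the following step $N$ times: for every existing point $\omega$ and every $v$ such that $a_v$ is not yet defined at $\omega$, create an $m$-cycle of $a_v$ on $\omega$ and $m-1$ new points. Finally, let $a_v$ fix all points at which it is still undefined. The incidence graph $I_{x,\lambda}$ between the points and the $m$-cycles consists of $\Psi_x$ with each edge subdivided once, together with pendant trees.

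A \emph{reduced word of length $r$} is a product $h_1\cdots h_r$ with $h_i\in\gen{a_{v_i}}\setminus\{1\}$ and $v_i\ne v_{i+1}$ for $i<r$. Free products of finitely many finite groups are residually finite. Hence $\Lambda$ has a finite quotient $\Gamma$ through which all the actions on the sets $\Omega_{x,\lambda}$ factor, and in which no reduced word of length between $1$ and $N$ is trivial. For $g\in\Gamma$ and $v\in V(H)$, put $\varphi_g(v)=(v,g\gen{a_v})$, and say that this vertex has type $v$. Let $Q$ be the union of the copies $\varphi_g(H)$, with the averaged weights. Since $\gen{a_v}\cap\gen{a_{v'}}=\{1\}$ for $v\neq v'$, the copies are edge-disjoint. For $e\in E(H)$, the edges $\varphi_g(e)$ form an $m$-regular graph $Q_e$ on $2|\Gamma|/m$ vertices.

\begin{claim}\label{claim: short}
Every cycle of length at most $N$ in $Q$ lies in one copy. In particular, $Q$ is a $(j,\eta)$-system and every $Q_e$ has girth greater than $N$.
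\end{claim}

\begin{proof}
A cycle that does not lie in one copy splits into $r\ge2$ maximal paths, lying in copies $g_1,\ldots,g_r$ in cyclic order. Let $v_i$ be the type of the vertex at which the $i$-th path ends. A copy has only one vertex of each type, so $v_{i-1}\ne v_i$. Also, $g_i^{-1}g_{i+1}\in\gen{a_{v_i}}\setminus\{1\}$. The product of these $r$ elements is trivial, so $r>N$.
\end{proof}

Fix $x$, a proper labelling $\lambda$ of $\Psi_x$, and $h\in\Gamma$. Let $o$ be the point in position $0$ of $O_u$, and define $\theta\colon\Gamma\to\Omega_{x,\lambda}$ by $\theta(g)=o\cdot h^{-1}g$. Let $\widetilde\Psi\subseteq Q$ consist of the edges $\varphi_g(e)$ for which $\theta(g)$ is an edge of $\Psi_x$ of type $e$. If $b\in V(\Psi_x)$ has type $v$ and $\theta(g)\in O_b$, we say that $\varphi_g(v)$ lies \emph{over} $b$. In this case $\theta$ maps $g\gen{a_v}$ bijectively onto $O_b$, so the edges of $\widetilde\Psi$ at $\varphi_g(v)$ correspond bijectively to the edges of $\Psi_x$ at $b$. Thus $\widetilde\Psi$ is a covering graph of $\Psi_x$. Let $U$ be the set of vertices over the root. It contains $\varphi_h(x)$, and since $\Psi_x$ is connected, exactly $|U|$ vertices lie over each vertex of $\Psi_x$.

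\begin{claim}\label{claim: apex}
The graph $Q+U$ is admissible.
\end{claim}

\begin{proof}
By Claim~\ref{claim: short}, it suffices to show that a path of length less than $N$ in $Q$ between distinct vertices of $U$ has length divisible by $2s$. Split such a path into maximal subpaths lying in copies $g_1,\ldots,g_r$, and let the ends of the $i$-th subpath have types $v_{i-1}$ and $v_i$. As before, $v_{i-1}\ne v_i$, and $g_i^{-1}g_{i+1}\in\gen{a_{v_i}}\setminus\{1\}$ for $i<r$.

Put $\omega_i=\theta(g_i)$ and let $X_i$ be the orbit of $\omega_i$ under $a_{v_i}$. We have $\omega_1\in O_u$ and $X_r=O_u$. By induction, $\omega_i$ is already present after $i-1$ of the $N$ steps in the construction of $\Omega_{x,\lambda}$, so $X_i$ is an $m$-cycle. In particular, $\omega_{i+1}\ne\omega_i$. Hence
\[
O_u,\ \omega_1,\ X_1,\ \omega_2,\ \ldots,\ \omega_r,\ X_r
\]
is a non-backtracking walk in $I_{x,\lambda}$. Such a walk cannot return from a pendant tree. Therefore $\omega_1,\ldots,\omega_r$ are the edges of a non-backtracking walk from $u$ to $u$ in $\Psi_x$, whose vertices have types $v_0,\ldots,v_r$. This walk traverses an even number of whole legs, so $2s$ divides $r$. Moreover, $v_{i-1}v_i$ is an edge of $H$ for each $i$. By~\eqref{eq: detour}, each of the $r$ subpaths has length $1$ modulo $2s$, and so the total length is divisible by $2s$.
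\end{proof}

To make $U$ random, choose $x$ according to the measure $\rho$ on $W(H)$, and then choose a proper labelling $\lambda$ and an element $h\in\Gamma$ uniformly and independently.

Fix $F$ and $T$ as in the lemma. For each $e\in E(H)$, repeatedly delete from $F\cap Q_e$ a vertex of degree less than $\gamma m$, and call the remaining graph the \emph{$e$-core}. At most $2\gamma|\Gamma|$ edges are lost, each of weight $\mu(e)/|\Gamma|$. So the edges of $F$ outside the cores have total weight at most $2\gamma j=\delta$. Let $R$ be the set of vertices of $W(Q)$ that lie in some core. Applying~\eqref{eq: system} to $T\cap R$ gives
\begin{equation}\label{eq: old}
\mu(F,T)\le\mu(F,T\cap R)+\delta\le\rho(T\cap R)+\eta+\delta.
\end{equation}
We now show that the new round can contribute almost nothing on $R$. Call $w\in U$ \emph{rich} if at least $K$ of the lifts of legs to $\widetilde\Psi$ that start at $w$ are contained in $F$.

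\begin{claim}\label{claim: few}
If $U'\subseteq U$ and $F+U'$ is $C_{2\ell}$-free, then $U'$ has at most $\delta|U|$ rich vertices.
\end{claim}

\begin{proof}
Consider the lifted legs that start in $U'$ and are contained in $F$. If two of them ended at the same vertex, they would form a non-backtracking walk of length $2s$ in some $Q_e$. By Claim~\ref{claim: short} this walk would be a path, and with the apex it would form a cycle of length $2s+2=2\ell$. So there are at most as many of these legs as there are vertices over the poles, that is, at most $e(H)|U|$. Each rich vertex of $U'$ accounts for at least $K\ge e(H)/\delta$ of them.
\end{proof}

\begin{claim}\label{claim: many}
Choose $(x,\lambda,h)$ at random as above, and then choose $w\in U$ uniformly. The probability that $w$ lies in $T$ and is not rich is at most $\rho(T\setminus R)+2\delta$.
\end{claim}

\begin{proof}
Let $\Gamma_o$ be the stabiliser of $o$. The map $g\mapsto\varphi_{hg}(x)$ is a bijection from $\Gamma_o$ to $U$. Replacing $h$ by $hg$ with $g\in\Gamma_o$ changes neither $\theta$ nor the uniform distribution of $h$. We may therefore compute the probability with $w=\varphi_h(x)$. This vertex is distributed according to the averaged measure $\rho$ on $W(Q)$, so it lies in $T\setminus R$ with probability $\rho(T\setminus R)$.

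Now fix $x$ and $h$ such that $w$ lies in the $e$-core for some $e$, and consider a leg from $u$ to $y_e$. Its first edge $f$ lifts at $w$ to $\varphi_g(e)$, where $g=ha_x^{\lambda(u,f)}$. If an edge $f$ of the leg lifts to $\varphi_g(e)$, and the next edge $f'$ meets $f$ in a vertex $b$ of type $v$, then $f'$ lifts to $\varphi_{g'}(e)$, where $g'=ga_v^{\lambda(b,f')-\lambda(b,f)}$.

These formulas make sense for every labelling. If $\lambda$ is uniform among \emph{all} labellings, then the $D$ legs give $D$ independent simple random walks of length $s$ in $Q_e$ starting at $w$. Each of them stays in the $e$-core with probability at least $\gamma^s$. By~\eqref{eq: binomial}, fewer than $K$ of them lie in $F$ with probability at most $\delta$. Conditioning on $\lambda$ being proper at most doubles this probability.
\end{proof}

Claims~\ref{claim: few} and~\ref{claim: many} give $\mathbb E\,\beta(F,T,U)\le\rho(T\setminus R)+3\delta$. Adding~\eqref{eq: old} yields the inequality in Lemma~\ref{lemma: round}.
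\end{proof}

In Lemma~\ref{lemma: round}, the subgraph $F$ may not depend on $U$. We remove this restriction by gluing copies of $Q$ along edges until there are far more copies than edges. A union bound then covers all subgraphs at once.

\begin{proof}[Proof of Proposition~\ref{proposition: system}]
A single edge of weight one is a $(1,0)$-system. It therefore suffices to turn a $(j,\eta)$-system into a $(j+1,\eta+5\delta)$-system for any $0<\delta<1$.

Take $Q$ and $U$ from Lemma~\ref{lemma: round}. Apply Lemma~\ref{lemma: gluing} to $Q$, with every $m_e$ equal to an integer $M\ge e(Q)/\delta^2$. This gives a graph $G$, which we equip with the averaged weights. If there are $n$ copies $\varphi_g(Q)$, then $e(G)=ne(Q)/M\le\delta^2n$ by Lemma~\ref{lemma: gluing}(i). For each copy, take an independent sample $U_g$ of $U$.

Fix a $C_{2\ell}$-free $F\subseteq G$ and a set $T\subseteq W(G)$. The $n$ random variables $\beta(F_g,T_g,U_g)$ are independent and take values in $[0,1]$. By Hoeffding's inequality~\cite{hoeffding}, their average exceeds its expectation by more than $\delta$ with probability at most $\exp(-2\delta^2n)$. Outside this event, Lemma~\ref{lemma: round} and~\eqref{eq: average} give
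\begin{equation}\label{eq: step}
\mu(F,T)+\frac1n\sum_g\beta(F_g,T_g,U_g)\le\rho(T)+\eta+5\delta.
\end{equation}
Since $G$ has no isolated vertices, the number of pairs $(F,T)$ is at most $4^{e(G)}\le4^{\delta^2n}<\exp(2\delta^2n)$. We can thus fix the sets $U_g$ so that~\eqref{eq: step} holds for all pairs.

Let $H'$ be obtained from $G$ by adding, for each $g$, a vertex $z_g$ with neighbourhood $\varphi_g(U_g)$. By Lemma~\ref{lemma: gluing}(ii), $H'$ is admissible. Give each edge at $z_g$ the weight $1/(n|U_g|)$, so that the total weight becomes $j+1$. Let $F'\subseteq H'$ be $C_{2\ell}$-free and put $F=F'\cap G$. The edges of $F'$ between $z_g$ and $T$ have total weight at most $\beta(F_g,T_g,U_g)/n$. Hence $\mu(F',T)$ is at most the left side of~\eqref{eq: step}, and $H'$ is a $(j+1,\eta+5\delta)$-system.
\end{proof}

One more gluing removes the weights.

\begin{proof}[Proof of Theorem~\ref{negative}]
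Choose an integer $j\ge2/\varepsilon$ and a $(j,1)$-system $H$. By~\eqref{eq: system} with $T=W(H)$, every $C_{2\ell}$-free subgraph of $H$ has weight at most $2$. Choose a positive integer $L$ such that all the numbers $m_e=L/\mu(e)$ are integers, and let $G$ be the admissible graph that Lemma~\ref{lemma: gluing} gives for $H$ and these numbers.

Let $F\subseteq G$. By Lemma~\ref{lemma: gluing}(i), each edge of $F$ contributes $m_e\mu(e)=L$ to the sum of the weights of the graphs $F_g$, $g\in\Gamma$. Taking $F=G$ gives $Le(G)=j|\Gamma|$, while $Le(F)\le2|\Gamma|$ whenever $F$ is $C_{2\ell}$-free. Therefore $\ex(G,C_{2\ell})\le 2e(G)/j\le\varepsilon e(G)$.
\end{proof}

\section{Concluding Remarks}

\paragraph{Subgraphs of large girth.}
One reason for studying $c(\ell,k)$ is the problem, going back to Erd\H{o}s and Simonovits~\cite{ES}, of whether forbidding $C_{2k}$ and forbidding all cycles of length at most $2k$ lead to extremal numbers of the same order. Our graphs say nothing about these extremal numbers. They do show that, for every $k\ge4$, the problem cannot be solved by passing to a subgraph of an arbitrary $C_{2k}$-free graph.

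\begin{corollary}\label{corollary: girth}
Let $k,\ell\ge2$. There is a constant $c>0$ such that every $C_{2k}$-free graph $G$ has a subgraph of girth greater than $2\ell$ with at least $c\,e(G)$ edges if and only if each of $1,\ldots,\ell-1$ divides $k-1$. For $\ell=k$, this happens exactly when $k\le3$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{corollary: girth}]
If the condition holds, then $\ell\le k$. Pass to a bipartite subgraph with at least half of the edges, and use Theorem~\ref{positive} to destroy $C_{2i}$ for each $2\le i\le\ell$ with $i\ne k$ in turn. If $i-1$ does not divide $k-1$ for some $3\le i\le\ell$, apply Theorem~\ref{negative} to $C_{2i}$ with $N=2k$. Finally, $k-2$ does not divide $k-1$ when $k\ge4$.
\end{proof}

\paragraph{Colourings and densities.}
Theorem~\ref{negative} is a density statement in the spirit of the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}, which controls the short cycles of Ramsey graphs. A colouring statement does not by itself give a density statement. For example, every colouring of the edges of a large hypercube with boundedly many colours has a monochromatic $C_{10}$, by Alon, Radoi\v{c}i\'c, Sudakov, and Vondr\'ak~\cite{ARSV}, although $C_{10}$ has positive Tur\'an density there.

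{\bf Open Questions.}
Our graphs are enormous in terms of $1/\varepsilon$. When $\ell-1$ does not divide $k-1$, are there $\alpha>0$ and arbitrarily large $n$-vertex $C_{2k}$-free graphs $G$ with $0<\ex(G,C_{2\ell})\le n^{-\alpha}e(G)$? For which bipartite graphs $F$ and $H$ does $\ex(G,H)=O(\ex(G,F))$ hold uniformly over all $G$?

{\bf AI Disclosure.}
This note, including its proofs, was written by Claude, an AI system.

\appendix
\section{Appendix}

Lemma~\ref{lemma: gluing} follows from a statement about finite groups. Its proof is a two-step case of Otto's method of amalgamation chains~\cite{otto}, with cyclic groups in place of involutions.

\begin{lemma}\label{lemma: group}
Let $P$ be a graph and let $m_e$ be a positive integer for each $e\in E(P)$. There is a finite group $\Gamma$ with subgroups $A_e\cong\mathbb Z_{m_e}$ for which the following holds. Put $B_v=\gen{A_e:v\in e}$, and put $A_{uv}=\{1\}$ if $uv\notin E(P)$. Let $2\le r\le N$, let $v_1,\ldots,v_r\in V(P)$ satisfy $v_{i-1}\ne v_i$, and write $A_i=A_{v_{i-1}v_i}$, with indices modulo $r$. If $h_i\in B_{v_i}\setminus A_iA_{i+1}$ for every $i$, then $h_1\cdots h_r\ne1$.
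\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: group}]
Let $\Lambda$ be the free product of the groups $A_e=\mathbb Z_{m_e}$, and let $\Lambda_v$ be the subgroup generated by those $A_e$ with $v\in e$. A right action of $\Lambda$ on a set is specified by giving a right action of each $A_e$.

A \emph{string} is a union of blocks $O_1,\ldots,O_t$, where $1\le t\le N$, such that each $O_i$ carries a regular action of a nontrivial group $A_{e_i}$, consecutive blocks share exactly one point and have $e_i\ne e_{i+1}$, and other pairs of blocks are disjoint. We let $A_e$ fix every point outside the blocks with $e_i=e$. Up to isomorphism there are finitely many strings. Let $\Gamma'$ be the finite quotient of $\Lambda$ by the kernel of its action on all strings, and let $B'_v$ be the image of $\Lambda_v$. Strings with one block show that each $A_e$ embeds in $\Gamma'$ and that $A_e\cap A_f=\{1\}$ in $\Gamma'$ for $e\ne f$.

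For each sequence $v_1,\ldots,v_r$ as in the lemma and each choice of $h_i\in B'_{v_i}\setminus A_iA_{i+1}$, we define a \emph{chain}. Take disjoint copies $\Omega_i$ of $B'_{v_i}$. For $i<r$ and $a\in A_{i+1}$, identify $h_ia\in\Omega_i$ with $a\in\Omega_{i+1}$. The subsets $A_i$ and $h_iA_{i+1}$ of $\Omega_i$ are disjoint, so $\Omega_i\cap\Omega_{i'}=\varnothing$ when $|i-i'|\ge2$. Let $A_e$ act by right multiplication on every $\Omega_i$ with $v_i\in e$, and let it fix all other points. Two of these rules apply to the same point only if it lies in $\Omega_i\cap\Omega_{i+1}$ and $e=v_iv_{i+1}$, and then they agree. So $\Lambda$ acts on the chain.

We examine the orbits of $\Lambda_v$ on a chain. Each $\Omega_i$ with $v_i=v$ is an orbit, on which $\Lambda_v$ acts through $B'_v$. Let $O$ be any other orbit with more than one point. It is a connected union of blocks, where a block is a left coset of a nontrivial group $A_{vv_i}$ in some $\Omega_i$ with $v_i\ne v$. Distinct blocks in the same $\Omega_i$ are disjoint. A block of $O$ in $\Omega_i$ meets $\Omega_{i+1}$ in at most one point. Indeed, if $v_{i+1}=v$, then $O$ misses $\Omega_{i+1}$, and otherwise $A_{vv_i}\cap A_{v_iv_{i+1}}=\{1\}$. The same holds for $\Omega_{i-1}$. Thus each block meets at most one block on either side, and $O$ is a string with at most $r$ blocks. It follows that the action of $\Lambda_v$ on every chain factors through $B'_v$.

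Let $\Gamma$ be the finite quotient of $\Lambda$ by the kernel of its action on all strings and all chains. By the last paragraph, the natural map $\Gamma\to\Gamma'$ restricts to an isomorphism $B_v\to B'_v$ for each $v$. Elements $h_1,\ldots,h_r$ as in the lemma therefore define a chain. In this chain, for $i<r$, the element $h_i$ sends $1\in\Omega_i$ to $1\in\Omega_{i+1}$. Hence $h_1\cdots h_r$ sends $1\in\Omega_1$ to $h_r\in\Omega_r$. Since $h_r\notin A_r$, this point lies in no $\Omega_i$ with $i<r$, and so $h_1\cdots h_r\ne1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: gluing}]
Take $\Gamma$ from Lemma~\ref{lemma: group}, put $\varphi_g(v)=(v,gB_v)$, and let $G$ be the union of the copies $\varphi_g(P)$. This graph inherits its two sides from $P$. For an edge $e=uv$, Lemma~\ref{lemma: group} with $r=2$ and $h_2=h_1^{-1}$ gives $B_u\cap B_v=A_e$. So $\varphi_g(e)=\varphi_{g'}(e')$ if and only if $e=e'$ and $g^{-1}g'\in A_e$, which gives~(i).

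For~(ii), let $G^+$ be the enlarged graph, and call $\varphi_g(P)$ together with its apex the \emph{piece} $g$. Every piece is admissible, and every apex lies in only one piece. Let $C$ be a cycle of length at most $N$ in $G^+$, and split it into the smallest possible number $r$ of consecutive arcs, each contained in a piece. We show by induction on $r$ that the length of $C$ is $2$ modulo $2s$. For $r=1$, the cycle lies in a piece and we are done.

Let $r\ge2$, and let the $i$-th arc run from $x_{i-1}$ to $x_i$ in the piece $g_i$, with indices modulo $r$. By minimality, $g_i\ne g_{i+1}$, so $x_i$ is not an apex. Write $x_i=\varphi_{g_i}(v_i)=\varphi_{g_{i+1}}(v_i)$. Then $v_{i-1}\ne v_i$, and the elements $h_i=g_i^{-1}g_{i+1}\in B_{v_i}$ have product $1$. By Lemma~\ref{lemma: group}, there is an $i$ such that $h_i=aa'$ with $a\in A_i$ and $a'\in A_{i+1}$. Put $g=g_ia=g_{i+1}(a')^{-1}$.

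If $a=1$, then the $i$-th arc lies in the piece $g$. If $a\ne1$, then $v_{i-1}v_i\in E(P)$, and the pieces $g_i$ and $g$ share the edge $x_{i-1}x_i$. In that case we replace the $i$-th arc by this edge. This does not increase the length, and by~\eqref{eq: detour}, applied in the piece $g_i$, it does not change the length modulo $2s$. We treat the $(i+1)$-st arc in the same way, using $a'$. Afterwards both arcs lie in the piece $g$. The result is either a closed walk of length $2$ or a cycle that splits into fewer than $r$ arcs. In both cases its length is $2$ modulo $2s$, and hence so is the length of $C$.

Thus $G^+$ is admissible. The same argument without the apexes shows that $G$ is admissible.
\end{proof}

\end{document}
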